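\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\restate}[2]{\medskip\noindent{\bf #1 (restated).} {\sl #2}\medskip}

\title{Sampling permutations with polynomials: degree and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial sampler applies low-degree polynomials to an arbitrarily long, uniformly random seed. We prove that over every fixed prime field, the degree needed to sample an approximately uniform permutation of $N$ elements is $\Theta(\log N)$. Earlier lower bounds for sampling permutations concern samplers whose outputs each read a small part of the seed.

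Below the threshold, the output is extremely far from a uniform permutation. Over any finite Abelian group, degree $\varepsilon\log_2 N/200$ forces statistical distance at least $1-2^{-N^{1-\varepsilon}}$. Over $\F_2$, constant degree $d$ forces distance $1-\exp(-\Omega(N/(\log\log N)^{2d}))$, which is optimal up to the power of $\log\log N$. We deduce lower bounds for succinct representations of permutations.
\end{abstract}

\section{Introduction}

The systematic study of the \emph{complexity of distributions} began with Viola~\cite{Vio12}. Here a restricted model of computation receives a uniformly random seed $x$, and its output $f(x)$ has to be close to a prescribed distribution. Lower bounds are harder to prove than for computing a function, because the sampler may choose the length of its seed and the way in which seeds encode outputs. For the same reason they have strong consequences, such as lower bounds for succinct data structures.

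This paper is about the uniform distribution on the permutations of $[N]=\{1,\ldots,N\}$, each written as the list of its $N$ values. We measure the success of a sampler $f$ by its \emph{overlap}
\begin{equation}\label{eq:overlap}
\ov(f)=\sum_{\pi\in S_N}\min\left\{\Pr_x[f(x)=\pi],\ \frac1{N!}\right\},
\end{equation}
which is one minus the statistical distance between $f(x)$ and a uniform permutation.

\paragraph{Sampling permutations.}
Permutations can be sampled with exponentially small error by constant-depth circuits of polynomial size, as follows from work of Matias and Vishkin~\cite{MV91} and Hagerup~\cite{Hag91}; see~\cite{Vio12}. Lower bounds are known in the cell-probe model, where every output reads a few cells of the seed. Viola~\cite{Vio20} showed that a constant number of nonadaptive probes gives overlap at most $\exp(-N/(\log N)^{O(1)})$. Alekseev, G\"o\"os, Myasnikov, Riazanov and Sokolov~\cite{AGMRS25} showed that $(\log N)^{\Omega(1)}$ adaptive probes, or $N^{\Omega(1)}$ nonadaptive probes, are necessary.

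\paragraph{Polynomial samplers.}
A basic model without such locality is the \emph{polynomial source}~\cite{DGW09,CGG24}, in which every output digit is a low-degree polynomial in the seed. Even a linear polynomial can depend on the whole seed, so the cell-probe bounds do not apply. Khodabandeh and Shinkar~\cite{KS26} recently proved that polynomials of constant degree over $\F_2$ cannot sample independent bits of mean $1/3$. There the obstruction is already present in a single output bit. Permutations have no obstruction of this kind. If $N$ is a power of two, then any $o(\sqrt N)$ values of a uniform permutation are within distance $o(1)$ of a string of unbiased bits. To our knowledge, it was not known whether even quadratic polynomials can sample permutations of such a set.

\paragraph{The degree of sampling a permutation.}
We determine the degree up to a constant factor: it is $\Theta(\log N)$ over every fixed prime field (Corollary~\ref{cor:degree}). The main contribution is the lower bound, Theorem~\ref{thm:lower}. It holds for polynomials on every finite Abelian group, and so it covers composite moduli and non-classical polynomials. Over $\F_2$ we obtain better parameters in Theorem~\ref{thm:binary}. For example, if the degree is constant, then the overlap remains tiny even when every output is an arbitrary function of $N^{1/2-\varepsilon}$ polynomials. Nonadaptive probes to binary cells are a special case of degree one.

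The matching upper bound, Theorem~\ref{thm:upper}, uses switching networks, and we claim no originality for its ideas. Czumaj~\cite{Czu15} showed that logarithmic depth suffices to randomize all but a constant fraction of the elements. The step from there to full permutations uses subgroups acting on disjoint blocks, an idea that we recall from OpenAI's work on the Thorp shuffle~\cite{OAI26}. We prove both steps in full.

\paragraph{Latin systems on cubes.}
For the lower bound we restrict the sampler to an $m$-dimensional cube of seeds, all of which produce permutations. The outputs become $N$ functions on $\{0,1\}^m$, no two of which agree anywhere. Since the degree is low, these functions come from a family whose logarithmic size is much less than $2^m$. Theorem~\ref{thm:latin} shows that in this situation a short fingerprint determines a reference system of $N$ functions, such that every output agrees somewhere with only a few of them. Those few can mostly be recognized on one face of the cube. Hence the seeds on that face nearly determine the permutation at a vertex outside it. Unless such cubes are very rare, this is possible only if the permutation has small entropy. The fingerprints are $\varepsilon$-nets in the sense of Haussler and Welzl~\cite{HW87}, and their use for counting is in the spirit of Kleitman and Winston~\cite{KW82}.

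\section{Notation and Preliminaries}

Logarithms are binary unless written $\ln$, and $N\ge2$ throughout. We regard $S_N$ as a subset of $[N]^N$. The statistical distance between two distributions is half their $\ell_1$ distance. The min-entropy of a distribution is $\log(1/\beta)$, where $\beta$ is the largest probability of a point. We write $\binom m{\le d}=\sum_{j\le d}\binom mj$, and use the standard estimate
\begin{equation}\label{eq:binomial}
\binom m{\le d}\le 2^{\mathsf H(\theta)m}\qquad\text{if } d\le\theta m \text{ and } \theta\le 1/2,
\end{equation}
where $\mathsf H$ is the binary entropy function.

\subsection{Polynomials and Samplers}

Let $G$ and $H$ be finite Abelian groups. For $P:G\to H$ and $y\in G$, put $\partial_yP(x)=P(x+y)-P(x)$. We say that $P$ has \emph{degree at most $d$} if $\partial_{y_1}\cdots\partial_{y_{d+1}}P\equiv0$ for all $y_1,\ldots,y_{d+1}\in G$. A map $\F_p^n\to\F_p^\ell$ whose coordinates are ordinary polynomials of degree at most $d$ has this property.

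\begin{definition}[Sampler]\label{def:sampler}
Let $d\ge1$ be an integer and let $q\ge1$. A \emph{$(d,q)$-sampler} on $G$ is a map $f=(f_1,\ldots,f_N):G\to[N]^N$ with
\[
f_i=\Gamma_i\circ P_i ,
\]
where $P_i:G\to H_i$ has degree at most $d$, the Abelian group $H_i$ has at most $2^q$ elements, and $\Gamma_i:H_i\to[N]$ is arbitrary. A \emph{degree-$d$ sampler} is a $(d,2\log N)$-sampler.
\end{definition}

The seed is uniform in $G$, and there is no bound on the size of $G$. Suppose that $N\ge p$ and that each of the $\lceil\log_pN\rceil$ digits of every output is a polynomial of degree at most $d$ on $\F_p^n$. This is a degree-$d$ sampler. Digit strings that encode no element of $[N]$ may be decoded arbitrarily, which can only increase the overlap.

\subsection{Cubes}

Fix an integer $m\ge1$ and let $\Omega=\{0,1\}^m$.

\begin{definition}[Cube]
An \emph{$m$-cube} in $G$ is a map $X:\Omega\to G$ of the form $X(\omega)=x+\sum_{j=1}^m\omega_jy_j$ with $x,y_1,\ldots,y_m\in G$. It \emph{lies in} a set $S$ if all of its values belong to $S$.
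\end{definition}

We do not require $X$ to be injective, so there are exactly $|G|^{m+1}$ cubes. The following counting form of the cube lemma is well known.

\begin{lemma}\label{lem:cubes}
If $S\subseteq G$ has density $\alpha$, then at least $\alpha^{2^m}|G|^{m+1}$ of the $m$-cubes lie in $S$.
\end{lemma}
\begin{proof}
We use induction, starting from the trivial case $m=0$. A cube lies in $S$ exactly when the $(m-1)$-cube given by $x,y_1,\ldots,y_{m-1}$ lies in $S\cap(S-y_m)$. The average density of this set over $y_m$ is $\alpha^2$. Now apply the induction hypothesis and Jensen's inequality.
\end{proof}

The next lemma is the only place where the lower bounds use the degree.

\begin{lemma}\label{lem:restrictions}
Let $f$ be a $(d,q)$-sampler and put
\begin{equation}\label{eq:b}
b=q\binom m{\le d}+\log N .
\end{equation}
There are at most $2^b$ functions of the form $f_i\circ X:\Omega\to[N]$, where $i\in[N]$ and $X$ is an $m$-cube.
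\end{lemma}
\begin{proof}
If $\omega$ has more than $d$ ones, then the alternating sum of $P_i(X(\omega'))$ over all $\omega'\le\omega$ is, up to sign, a derivative of $P_i$ of order greater than $d$. Thus it vanishes. By induction on the number of ones, $P_i\circ X$ is determined by its values at the $\binom m{\le d}$ points with at most $d$ ones. There are at most $2^q$ choices for each value, and $N$ choices for $i$.
\end{proof}

We will use a group $\cG$ of permutations of $\Omega$, chosen in one of two ways. Each choice comes with a parameter $\eta$ that depends on a positive integer $D$.
\begin{itemize}
\item In the \emph{general case}, $G$ is arbitrary, $\cG$ is generated by the permutations and flips of the coordinates, and $\eta=(\log D)/m$.
\item In the \emph{binary case}, $G=\F_2^n$, the group $\cG$ consists of all invertible affine maps of $\Omega=\F_2^m$, and $\eta=D/2^m$.
\end{itemize}
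In both cases $|\cG|\le2^{m(m+1)}$. Moreover, for every $\varphi\in\cG$ and $S\subseteq G$, the map $X\mapsto X\circ\varphi$ permutes the cubes that lie in $S$. Let
\[
B=\{\omega\in\Omega:\omega_m=0\}\qquad\text{and}\qquad \omega^*=(0,\ldots,0,1).
\]
A cube $X$ is determined by $X|_B$ and $X(\omega^*)$, and there are $|G|^m$ possibilities for $X|_B$.

\begin{lemma}\label{lem:partition}
Partition $\Omega$ into at most $D$ parts, and choose $\varphi\in\cG$ uniformly. The probability that the part containing $\varphi(\omega^*)$ is disjoint from $\varphi(B)$ is at most $\eta$.
\end{lemma}
\begin{proof}
The point $a=\varphi(\omega^*)$ is uniform in $\Omega$. Condition on $a$, and let $Z$ be its part.

In the general case, $\varphi(B)=\{\omega:\omega_j\ne a_j\}$ for a uniform $j\in[m]$. This set misses $Z$ exactly when coordinate $j$ is constant on $Z$. At most $\log(2^m/|Z|)$ coordinates are constant on $Z$. Averaging over $a$ bounds the probability by
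\[
\frac1m\sum_Z\frac{|Z|}{2^m}\log\frac{2^m}{|Z|}\le\frac{\log D}m .
\]

In the binary case, $\varphi(B)=\{\omega:\lambda(\omega-a)=1\}$ for a uniform nonzero linear form $\lambda$. This set misses $Z$ exactly when $\lambda$ vanishes on the span of $Z-a$. If the span has dimension $r$, this has probability $(2^{m-r}-1)/(2^m-1)\le2^{-r}\le1/|Z|$. Averaging over $a$ gives at most $D/2^m$.
\end{proof}

\subsection{Switching Networks}

A \emph{switching network} of depth $T$ is a sequence $M_1,\ldots,M_T$ of matchings on $[N]$. Fix a prime $p$, and give every edge of every matching its own seed variable $z\in\F_p$. Initially card $i$ is at position $i$. In step $\tau$, the two cards on an edge of $M_\tau$ are exchanged if the variable of that edge is zero. Let $f_i$ be the final position of card $i$. Every value of $f=(f_1,\ldots,f_N)$ is a permutation.

\begin{lemma}\label{lem:network}
For every map $c:[N]\to\F_p$, the function $c\circ f_i$ is a polynomial of degree at most $(p-1)T$.
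\end{lemma}
\begin{proof}
The indicator that card $i$ follows a given possible trajectory is a product of at most $T$ factors, each of the form $z^{p-1}$ or $1-z^{p-1}$. The function $c\circ f_i$ is a linear combination of these indicators.
\end{proof}

\subsection{Representations of the Symmetric Group}

The facts in this subsection are needed only for the upper bound. For $\nu:S_N\to\mathbb C$ and an irreducible unitary representation $\rho$ of dimension $n_\rho$, let $\widehat\nu(\rho)=\sum_\pi\nu(\pi)\rho(\pi)$. This transform turns convolution into multiplication. With $\|\cdot\|$ denoting the Hilbert--Schmidt norm, Plancherel's identity reads
\begin{equation}\label{eq:plancherel}
\sum_\rho n_\rho\|\widehat\nu(\rho)\|^2=N!\sum_\pi|\nu(\pi)|^2 .
\end{equation}

\begin{theorem}[Liebeck and Shalev~\cite{LS04}]\label{thm:zeta}
For every fixed $s>0$, the sum of $n_\rho^{-s}$ over the irreducible representations of $S_N$ is $2+O(N^{-s})$.
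\end{theorem}

The term $2$ is the contribution of the trivial representation and the sign.

\section{Main Results}

\subsection{Latin Systems}

Two functions $v,w:\Omega\to[N]$ \emph{collide} if $v(\omega)=w(\omega)$ for some $\omega\in\Omega$.

\begin{definition}[Latin system]
Let $\cF$ be a family of functions $\Omega\to[N]$. A \emph{Latin system} in $\cF$ is a tuple $V=(v_1,\ldots,v_N)\in\cF^N$ such that $(v_1(\omega),\ldots,v_N(\omega))$ is a permutation for every $\omega\in\Omega$.
\end{definition}

At each point, a given function agrees with exactly one member of a Latin system. It may therefore collide with as many as $\min\{|\Omega|,N\}$ members. If $\cF$ is small, then a short list of reference systems brings this number down for all Latin systems at once.

\begin{theorem}[Reference systems]\label{thm:latin}
Let $|\cF|\le2^b$ with $b>0$, let $D\in[N]$, and put $t=\lceil Nb/D\rceil$. There is a collection $\cR$ of at most $2^{tb}$ Latin systems with the following property. For every Latin system $V$ in $\cF$, there is an $R\in\cR$ such that each member of $V$ collides with at most $D$ members of $R$.
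\end{theorem}

The proof is in Section~\ref{sec:latin}.

\subsection{An Entropy Inequality}

All of our lower bounds are consequences of the following inequality, which is proved in Section~\ref{sec:entropy}. It limits the entropy of the permutations that a sampler produces on a dense set of seeds.

\begin{theorem}[Entropy inequality]\label{thm:entropy}
Let $f$ be a $(d,q)$-sampler on $G$. Let $S\subseteq G$ have density $\alpha>0$, with $f(S)\subseteq S_N$, and suppose that every permutation has at most $\beta|G|$ preimages in $S$. Then for all positive integers $m$ and $D$,
\begin{equation}\label{eq:main}
\log\frac1\beta\le2^m\log\frac1\alpha+N\left(\log(D+1)+2\eta\log N+\frac{2b^2}D\right).
\end{equation}
Here $b$ is given by \eqref{eq:b} and $\eta=(\log D)/m$. If $G=\F_2^n$, then one may take $\eta=D/2^m$ instead.
\end{theorem}

The simplest application is to samplers that always output a permutation.

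\begin{corollary}\label{cor:minentropy}
Let $f$ be a degree-$d$ sampler on $\F_2^n$ all of whose values are permutations. Then $f(x)$ has min-entropy at most $N(20d+8\log\log N+6)$.
\end{corollary}
\begin{proof}
Take $S=\F_2^n$, $m=20d+\lceil8\log\log N\rceil$ and $D=\lceil b^2\rceil$. Since $\mathsf H(1/20)<0.3$, we have $b\le3\cdot2^{0.3m}\log N$. Hence
\[
D\log N\le10\cdot2^{0.6m}\log^3N\le2^m .
\]
The three terms in parentheses in \eqref{eq:main} are therefore at most $m+1$, $2$ and $2$, respectively.
\end{proof}

\begin{remark}
Corollary~\ref{cor:minentropy} is sharp up to a constant factor when $N$ is a power of two and $\log\log N\le d\le\log N$. Take the network of depth $d$ whose $j$-th matching joins the positions that differ only in the $j$-th bit. The final position of a card determines its trajectory. So the $2^{Nd/2}$ seeds give distinct permutations, and the min-entropy is $Nd/2$.
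\end{remark}

\subsection{The Degree of Sampling a Permutation}

A uniform permutation has min-entropy $(1-o(1))N\log N$. Comparing this with \eqref{eq:main} gives our main result.

\begin{theorem}\label{thm:lower}
Fix $\varepsilon\in(0,1)$ and let $N$ be sufficiently large. If $d\le\varepsilon\log N/200$, then every degree-$d$ sampler $f$ on every finite Abelian group satisfies
\[
\ov(f)\le2^{-N^{1-\varepsilon}} .
\]
\end{theorem}

Over $\F_2$, the larger symmetry group of the cube gives sharper estimates.

\begin{theorem}\label{thm:binary}
Let $f$ be a $(d,q)$-sampler on $\F_2^n$. The following hold for all sufficiently large $N$, uniformly in $n$.
\begin{itemize}
\item[(i)] If $d\le(\log N)/10$ and $q\le2\log N$, then $\ov(f)\le2^{-N^{1/20}}$.
\item[(ii)] If $d$ and $K$ are fixed and $q\le K\log N$, then $\ov(f)\le2^{-cN/(\log\log N)^{2d}}$, where $c=c(d,K)>0$.
\item[(iii)] If $d$ and $\varepsilon\in(0,1/2)$ are fixed and $q\le N^{1/2-\varepsilon}$, then $\ov(f)\le2^{-N^\varepsilon}$.
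\end{itemize}
\end{theorem}

Both theorems are proved in Section~\ref{sec:lower}.

\begin{remark}
If $N$ is a power of two, then $N$ independent uniform elements of $[N]$ can be sampled in degree one. Their overlap is $N!/N^N\ge e^{-N}$. Thus part (ii) is optimal apart from the factor $(\log\log N)^{2d}$. We do not know whether this factor can be removed.
\end{remark}

The converse to Theorem~\ref{thm:lower} is proved in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
Fix a prime $p$. For all sufficiently large $N$, there is a switching network over $\F_p$ of depth $O(p\log N)$ whose output is within statistical distance $1/N$ of a uniform permutation.
\end{theorem}

\begin{corollary}\label{cor:degree}
Fix a prime $p$ and $\delta\in(0,1)$. The least degree of a polynomial map over $\F_p$ that samples the base-$p$ digits of a uniform permutation of $[N]$ within statistical distance $\delta$ is $\Theta(\log N)$.
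\end{corollary}
\begin{proof}
Such a map has overlap at least $1-\delta$. By Theorem~\ref{thm:lower} with $\varepsilon=1/2$, its degree exceeds $(\log N)/400$ for large $N$. Theorem~\ref{thm:upper} and Lemma~\ref{lem:network} give a map of degree $O(p^2\log N)$.
\end{proof}

Finally we apply Viola's reduction~\cite{Vio12} from data structures to sampling.

\begin{corollary}\label{cor:storage}
Suppose that every permutation $\pi\in S_N$ is stored in $n=\log(N!)+r$ bits, and that each value $\pi(i)$ is a fixed function of $q$ fixed polynomials of degree at most $d$ in these bits. If $d$ is constant and $q=O(\log N)$, then $r=\Omega(N/(\log\log N)^{2d})$. If $d$ is constant and $q\le N^{1/2-\varepsilon}$, then $r\ge N^\varepsilon$ for large $N$.
\end{corollary}
\begin{proof}
The decoders form a $(d,q)$-sampler $f$ on $\F_2^n$, and every permutation has a preimage. Hence $\ov(f)\ge N!\,2^{-n}=2^{-r}$, and Theorem~\ref{thm:binary} applies.
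\end{proof}

\section{Main Proofs}

We first prove the lower bounds, in the order of their dependence, and then the upper bound.

\subsection{Reference Systems: Proof of Theorem~\ref{thm:latin}}\label{sec:latin}

\restate{Theorem~\ref{thm:latin}}{Let $|\cF|\le2^b$ with $b>0$, let $D\in[N]$, and put $t=\lceil Nb/D\rceil$. There is a collection $\cR$ of at most $2^{tb}$ Latin systems such that for every Latin system $V$ in $\cF$ and some $R\in\cR$, each member of $V$ collides with at most $D$ members of $R$.}

Call a tuple $F\in\cF^t$ a \emph{fingerprint} of a Latin system $V$ if
\begin{itemize}
\item[(a)] every entry of $F$ is a member of $V$, and
\item[(b)] every $w\in\cF$ that collides with more than $D$ members of $V$ collides with an entry of $F$.
\end{itemize}

\begin{claim}\label{claim:fingerprint}
Every Latin system in $\cF$ has a fingerprint.
\end{claim}
\begin{proof}
Choose the entries of $F$ independently and uniformly among the members of $V$. A fixed $w\in\cF$ violates (b) with probability at most $(1-D/N)^t\le e^{-b}$. Since $2^be^{-b}<1$, some choice of $F$ satisfies (b).
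\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:latin}]
For every $F\in\cF^t$ that is a fingerprint of some Latin system in $\cF$, choose one such system $R_F$. Let $\cR$ be the collection of the chosen systems. Then $|\cR|\le|\cF|^t\le2^{tb}$.

Let $V$ be a Latin system with fingerprint $F$, and let $v$ be a member of $V$. Suppose first that $v$ is an entry of $F$. Then it is a member of $R_F$ by (a), and it collides with no other member of $R_F$. Otherwise the entries of $F$ are members of $V$ different from $v$, so $v$ collides with none of them. Property (b) for $R_F$ now shows that $v$ collides with at most $D$ members of $R_F$.
\end{proof}

\subsection{Counting Cubes: Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}

\restate{Theorem~\ref{thm:entropy}}{Let $f$ be a $(d,q)$-sampler on $G$. Suppose that $S\subseteq G$ has density $\alpha>0$, that $f(S)\subseteq S_N$, and that every permutation has at most $\beta|G|$ preimages in $S$. Then for all positive integers $m$ and $D$, in both the general and the binary case,
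\[
\log\frac1\beta\le2^m\log\frac1\alpha+N\left(\log(D+1)+2\eta\log N+\frac{2b^2}D\right).
\]}

If $D>N$, the inequality follows from $\alpha\le\beta N!$. So assume that $D\le N$. Let $\cF$ be the family of all functions $f_i\circ X$, which has at most $2^b$ elements by Lemma~\ref{lem:restrictions}. If the cube $X$ lies in $S$, then
\[
V_X=(f_1\circ X,\ldots,f_N\circ X)
\]
is a Latin system in $\cF$. Take $t$ and $\cR$ from Theorem~\ref{thm:latin}, and close $\cR$ under the symmetries of the cube:
\[
\cR^*=\{(r_1\circ\varphi,\ldots,r_N\circ\varphi):(r_1,\ldots,r_N)\in\cR,\ \varphi\in\cG\}.
\]
Then $|\cR^*|\le2^{tb+m(m+1)}$.

For a cube $X$, a Latin system $R=(r_1,\ldots,r_N)$ and an index $i$, define the list
\[
L_i(X,R)=\{r_k(\omega^*)\ :\ k\in[N],\ r_k(\omega)=f_i(X(\omega))\text{ for some }\omega\in B\}.
\]
This list depends only on $R$ and $X|_B$. It is our prediction for the value $f_i(X(\omega^*))$. Call a cube $X$ that lies in $S$ \emph{predictable} if there is an $R\in\cR^*$ such that
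\begin{itemize}
\item $|L_i(X,R)|\le D$ for every $i$, and
\item $f_i(X(\omega^*))\in L_i(X,R)$ for all but at most $2\eta N$ indices $i$.
\end{itemize}

\begin{claim}\label{claim:many}
At least half of the cubes that lie in $S$ are predictable.
\end{claim}
\begin{proof}
Fix a cube $X$ in $S$, and let $R\in\cR$ be the system that Theorem~\ref{thm:latin} provides for $V_X$. For each $i$, partition $\Omega$ according to the unique index $k$ with $r_k(\omega)=f_i(X(\omega))$. This partition has at most $D$ parts.

Choose $\varphi\in\cG$ uniformly, and consider the cube $X\circ\varphi$ together with the system $R\circ\varphi\in\cR^*$. The list $L_i(X\circ\varphi,R\circ\varphi)$ has one entry for each part that meets $\varphi(B)$, so its size is at most $D$. It contains $f_i(X(\varphi(\omega^*)))$ whenever the part of $\varphi(\omega^*)$ meets $\varphi(B)$. By Lemma~\ref{lem:partition}, the expected number of indices for which this fails is at most $\eta N$. By Markov's inequality, $X\circ\varphi$ is predictable with probability at least $1/2$.

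If $X$ is now chosen uniformly among the cubes in $S$, then $X\circ\varphi$ is also uniform among them. The claim follows.
\end{proof}

\begin{claim}\label{claim:few}
The number of predictable cubes is at most $|\cR^*|\,(D+1)^N N^{2\eta N}\,\beta\,|G|^{m+1}$.
\end{claim}
\begin{proof}
Choose $X|_B$ and a system $R\in\cR^*$ that witnesses predictability. There are at most $|G|^m|\cR^*|$ choices, and they determine the $N$ lists, each of size at most $D$. Next choose the permutation $f(X(\omega^*))$. Summing over the set $I$ of indices whose values are outside their lists, we see that the number of choices is at most
\[
\sum_{I\subseteq[N],\ |I|\le2\eta N}N^{|I|}D^{N-|I|}\le N^{2\eta N}(D+1)^N .
\]
Finally, $X(\omega^*)$ is one of at most $\beta|G|$ preimages of this permutation in $S$. These choices determine $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Lemma~\ref{lem:cubes} and Claims~\ref{claim:many} and~\ref{claim:few} give
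\[
\alpha^{2^m}\le2^{1+tb+m(m+1)}(D+1)^NN^{2\eta N}\beta .
\]
Since $d,q\ge1$ and $N\ge2$, we have $b\ge m+2$, and hence $1+b+m(m+1)\le b^2$. As $D\le N$,
\[
1+tb+m(m+1)\le\frac{Nb^2}D+1+b+m(m+1)\le\frac{2Nb^2}D .
\]
Taking logarithms completes the proof.
\end{proof}

\subsection{Lower Bounds: Proofs of Theorems~\ref{thm:lower} and~\ref{thm:binary}}\label{sec:lower}

We begin by translating the entropy inequality into a bound on the overlap.

\begin{claim}\label{claim:overlap}
Let $f$ be a $(d,q)$-sampler with $\ov(f)>0$, and let $m,D,b,\eta$ be as in Theorem~\ref{thm:entropy}. Then
\begin{equation}\label{eq:ovbound}
2^m\log\frac1{\ov(f)}\ge N\left(\log N-2-\log(D+1)-2\eta\log N-\frac{2b^2}D\right).
\end{equation}
\end{claim}
\begin{proof}
We may assume that $|G|\ge N!$, by replacing $G$ with $G\times\F_2^k$ and letting $f$ ignore the second factor. This preserves the degree, the overlap and the binary case. Form $S$ by taking $\min\{|f^{-1}(\pi)|,\lceil|G|/N!\rceil\}$ preimages of each permutation $\pi$. By \eqref{eq:overlap}, the density of $S$ is at least $\ov(f)$. Theorem~\ref{thm:entropy} applies with $\beta=2/N!$, and $\log(N!/2)\ge N\log N-2N$.
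\end{proof}

\restate{Theorem~\ref{thm:lower}}{Fix $\varepsilon\in(0,1)$ and let $N$ be sufficiently large. If $d\le\varepsilon\log N/200$, then every degree-$d$ sampler $f$ satisfies $\ov(f)\le2^{-N^{1-\varepsilon}}$.}

\begin{proof}
Use the general case of Claim~\ref{claim:overlap} with
\[
m=\lfloor\varepsilon\log N\rfloor,\qquad D=\lfloor2^{m/8}\rfloor .
\]
Then $\eta\le1/8$ and $\log(D+1)\le1+(\log N)/8$. For large $N$ we have $d\le m/150$, and $\mathsf H(1/150)<0.06$. So \eqref{eq:binomial} gives $b\le3\cdot2^{0.06m}\log N$, and
\[
\frac{2b^2}D=O\left(2^{-0.005m}\log^2N\right)\le1 .
\]
The right side of \eqref{eq:ovbound} is therefore at least $N(\frac58\log N-4)\ge N$. Since $2^m\le N^\varepsilon$, the theorem follows.
\end{proof}

The three parts of Theorem~\ref{thm:binary} use the same choice of $D$, which we record first.

\begin{claim}\label{claim:binary}
Let $\gamma\in(0,1)$ and $\log N\ge8/\gamma$. Let $f$ be a $(d,q)$-sampler on $\F_2^n$, and suppose that the positive integer $m$ satisfies
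\begin{equation}\label{eq:range}
\frac{512\,b^2}{\gamma^2\log N}\le2^m\le N^{1-\gamma},
\end{equation}
with $b$ as in \eqref{eq:b}. Then $\ov(f)\le2^{-\gamma N\log N/2^{m+1}}$.
\end{claim}
\begin{proof}
Take $D=\lfloor\gamma2^m/16\rfloor$. By \eqref{eq:range} and $b\ge\log N$,
\[
\frac{\gamma2^m}{16}\ge\frac{32\,b^2}{\gamma\log N}\ge1,
\qquad\text{and so}\qquad D\ge\frac{16\,b^2}{\gamma\log N}.
\]
Thus $2b^2/D$ and $2\eta\log N$ are each at most $(\gamma/8)\log N$. Also $D+1\le2^m\le N^{1-\gamma}$ and $2\le(\gamma/4)\log N$. Hence the right side of \eqref{eq:ovbound} is at least $(\gamma/2)N\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
(i) Take $\gamma=1/20$ and $m=\lfloor0.95\log N\rfloor$. For large $N$ we have $d\le0.106m$, and $\mathsf H(0.106)<0.49$. Hence $b^2\le9\cdot2^{0.98m}\log^2N$, and \eqref{eq:range} holds for large $N$. The exponent in Claim~\ref{claim:binary} is at least $N^{1/20}(\log N)/40$, which eventually exceeds $N^{1/20}$.

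(ii) Here $b\le(K+1)(m+1)^d\log N$. Take $\gamma=1/2$, and let $m$ be the least positive integer with
\[
2^m\ge2^{11}(K+1)^2(m+1)^{2d}\log N .
\]
Then $m=O(\log\log N)$, and minimality gives $2^m=O((\log\log N)^{2d}\log N)$. The implied constants depend only on $d$ and $K$. So \eqref{eq:range} holds for large $N$, and the exponent is $\Omega(N/(\log\log N)^{2d})$.

(iii) Take $\gamma=\varepsilon$ and $m=\lfloor(1-\varepsilon)\log N\rfloor$. Now $b^2=O(N^{1-2\varepsilon}\log^{2d}N)$, so \eqref{eq:range} holds for large $N$. The exponent is at least $\varepsilon N^\varepsilon(\log N)/2$, which eventually exceeds $N^\varepsilon$.
\end{proof}

\subsection{The Upper Bound: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

\restate{Theorem~\ref{thm:upper}}{Fix a prime $p$. For all sufficiently large $N$, there is a switching network over $\F_p$ of depth $O(p\log N)$ whose output is within statistical distance $1/N$ of a uniform permutation.}

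Fix disjoint sets $A_1,\ldots,A_8\subseteq[N]$ of size $\lfloor N/8\rfloor$, and put $T=\lceil72p\ln N\rceil$ and $\delta=N^{-2}$. We first randomize the cards outside any one of these sets.

\begin{claim}\label{claim:partial}
For large $N$, there is a network of depth $T$, with $\lfloor N/2\rfloor$ edges in each matching, whose output $\pi$ has the following property. For each $j\in[8]$, the restriction of $\pi$ to $[N]\setminus A_j$ is within statistical distance $\delta$ of a uniform injection into $[N]$.
\end{claim}
\begin{proof}
Choose the matchings independently and uniformly among those with $\lfloor N/2\rfloor$ edges. A given pair of positions is an edge of $M_\tau$ with probability at least $1/N$.

Fix $j$ and a card $i\notin A_j$. Call the cards outside $A_j$ that are smaller than $i$ \emph{exposed}. Let $\cE_\tau$ consist of the first $\tau$ matchings and the trajectories of the exposed cards up to time $\tau$. Let $O_\tau$ be the set of positions that hold no exposed card at time $\tau$. Its size $u$ does not depend on $\tau$, and $u>N/8$. Let $w_\tau$ be the conditional distribution of the position of card $i$ at time $\tau$, given $\cE_\tau$. Put
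\[
\Phi_\tau=\sum_{y\in O_\tau}\left(w_\tau(y)-\frac1u\right)^2=\frac1u\sum_{\{y,y'\}\subseteq O_\tau}\bigl(w_\tau(y)-w_\tau(y')\bigr)^2 .
\]

Passing to $\cE_{\tau+1}$ reveals $M_{\tau+1}$ and the outcomes on the edges that touch an exposed card. Given $\cE_\tau$, this information is independent of the position of card $i$ at time $\tau$. The outcomes on the other edges remain independent, and each is an exchange with probability $s=1/p$. Thus on an edge inside $O_\tau$, the two weights $a,a'$ become $(1-s)a+sa'$ and $sa+(1-s)a'$. This lowers $\Phi_\tau$ by $2s(1-s)(a-a')^2$. All other weights are only relocated. Therefore
\[
\E[\Phi_{\tau+1}\mid\cE_\tau]\le\left(1-\frac{2s(1-s)u}N\right)\Phi_\tau\le\left(1-\frac1{8p}\right)\Phi_\tau ,
\]
and $\E\,\Phi_T\le N^{-9}$. By the Cauchy--Schwarz inequality, the expected statistical distance between $w_T$ and the uniform distribution on $O_T$ is at most $N^{-4}$.

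The set $O_T$ is determined by the final positions of the exposed cards. By convexity, the same bound therefore holds if we condition only on the matchings and these final positions. Coupling the cards one at a time, we find that the distance in the claim is at most $N^{-3}$ on average over the matchings. The sum of the eight distances has average at most $8N^{-3}\le\delta$, so some choice of matchings works.
\end{proof}

Let $\mu$ be the output distribution of this network, and let $K_j=\Sym(A_j)\le S_N$. The cosets $\pi K_j$ correspond to the restrictions of $\pi$ to $[N]\setminus A_j$. Call such a coset \emph{heavy} if its $\mu$-mass exceeds $2|K_j|/N!$. On a heavy coset, the excess of $\mu$ over the uniform measure is more than half the mass. So for each $j$, the heavy cosets have total mass at most $2\delta$.

Let $\nu$ be the restriction of $\mu$ to the permutations that lie in no heavy coset of any $K_j$. Its total mass $\theta$ is at least $1-16\delta$, and
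\begin{equation}\label{eq:cosets}
\nu(\pi K_j)\le\frac{2|K_j|}{N!}\qquad\text{for all }\pi\in S_N\text{ and }j\in[8].
\end{equation}

\begin{claim}\label{claim:fourier}
For large $N$, every irreducible representation $\rho$ of $S_N$ satisfies $\|\widehat\nu(\rho)\|^2\le96\,n_\rho^{-3/8}$.
\end{claim}
\begin{proof}
For an irreducible character $\chi$ of $K_j$, let $e_\chi$ be the function equal to $\chi(1)\overline\chi/|K_j|$ on $K_j$ and to zero elsewhere. Then $\widehat{e_\chi}(\rho)$ is the orthogonal projection onto the $\chi$-isotypic component of $\rho$. Since $|e_\chi|\le\chi(1)^2/|K_j|$, the bound \eqref{eq:cosets} gives $|\nu*e_\chi|\le2\chi(1)^2/N!$ pointwise. By \eqref{eq:plancherel},
\[
n_\rho\,\|\widehat\nu(\rho)\,\widehat{e_\chi}(\rho)\|^2\le4\chi(1)^4 .
\]
Let $E_j$ be the sum of the projections $\widehat{e_\chi}(\rho)$ over the irreducible characters of $K_j$ with $\chi(1)\le n_\rho^{1/8}$. These projections are mutually orthogonal. By Theorem~\ref{thm:zeta} applied to $K_j$, for large $N$ we have
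\[
\|\widehat\nu(\rho)E_j\|^2\le\frac{4\,n_\rho^{5/8}}{n_\rho}\sum_\chi\frac1{\chi(1)}\le12\,n_\rho^{-3/8}.
\]

The restriction of $\rho$ to $K_1\times\cdots\times K_8$ is an orthogonal sum of tensor products of eight irreducible representations. In each summand some factor has dimension at most $n_\rho^{1/8}$, and the corresponding $E_j$ is the identity on that summand. Every $E_j$ preserves every summand, so $\sum_jE_j\succeq I$. It follows that $\|\widehat\nu(\rho)\|^2\le\sum_j\|\widehat\nu(\rho)E_j\|^2\le96\,n_\rho^{-3/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Concatenate $16$ copies of the network from Claim~\ref{claim:partial}, with independent seeds. The depth is $16T=O(p\log N)$, and the output distribution is $\mu^{*16}$.

Every exchange changes the sign of the permutation. Hence $|\widehat\mu(\mathrm{sgn})|=(1-2/p)^{T\lfloor N/2\rfloor}\le\delta$, and $|\widehat\nu(\mathrm{sgn})|\le17\delta$. Let $U$ be the uniform distribution on $S_N$. The Cauchy--Schwarz inequality, \eqref{eq:plancherel}, Claim~\ref{claim:fourier} and Theorem~\ref{thm:zeta} give
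\[
\|\nu^{*16}-\theta^{16}U\|_1^2\le\sum_{\rho\ne1}n_\rho\|\widehat\nu(\rho)\|^{32}\le(17\delta)^{32}+96^{16}\sum_{n_\rho>1}n_\rho^{-5}=O(N^{-5}).
\]
Both $\|\mu^{*16}-\nu^{*16}\|_1$ and $\|U-\theta^{16}U\|_1$ are equal to $1-\theta^{16}\le256\,\delta$. Thus $\|\mu^{*16}-U\|_1=O(N^{-2})$, which is less than $1/N$ for large $N$.
\end{proof}

\begin{thebibliography}{AGMRS25}

\bibitem[AGMRS25]{AGMRS25}
Y.~Alekseev, M.~G\"o\"os, K.~Myasnikov, A.~Riazanov, and D.~Sokolov, \emph{Sampling permutations with cell probes is hard}, preprint, 2025.

\bibitem[CGG24]{CGG24}
E.~Chattopadhyay, J.~Goodman, and M.~Gurumukhani, \emph{Extractors for polynomial sources over $\F_2$}, Proc. ITCS, 2024.

\bibitem[Czu15]{Czu15}
A.~Czumaj, \emph{Random permutations using switching networks}, Proc. STOC, 2015.

\bibitem[DGW09]{DGW09}
Z.~Dvir, A.~Gabizon, and A.~Wigderson, \emph{Extractors and rank extractors for polynomial sources}, Comput. Complexity \textbf{18} (2009), 1--58.

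\bibitem[Hag91]{Hag91}
T.~Hagerup, \emph{Fast parallel generation of random permutations}, Proc. ICALP, 1991.

\bibitem[HW87]{HW87}
D.~Haussler and E.~Welzl, \emph{$\varepsilon$-nets and simplex range queries}, Discrete Comput. Geom. \textbf{2} (1987), 127--151.

\bibitem[KS26]{KS26}
M.~M. Khodabandeh and I.~Shinkar, \emph{On sampling lower bounds for polynomials}, arXiv:2605.00995, 2026.

\bibitem[KW82]{KW82}
D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem[LS04]{LS04}
M.~W. Liebeck and A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra \textbf{276} (2004), 552--601.

\bibitem[MV91]{MV91}
Y.~Matias and U.~Vishkin, \emph{Converting high probability into nearly-constant time, with applications to parallel hashing}, Proc. STOC, 1991.

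\bibitem[OAI26]{OAI26}
OpenAI, preprints on the mixing time of the Thorp shuffle, 2026. Cited from memory, for attribution only.

\bibitem[Vio12]{Vio12}
E.~Viola, \emph{The complexity of distributions}, SIAM J. Comput. \textbf{41} (2012), 191--218.

\bibitem[Vio20]{Vio20}
E.~Viola, \emph{Sampling lower bounds: Boolean average-case and permutations}, SIAM J. Comput. \textbf{49} (2020), 119--137.

\end{thebibliography}

\end{document}
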